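\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HP}{\mathbb HP}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[A short proof of Fang's symmetry rank theorem]
{Positive quaternionic K\"ahler manifolds: a short proof of Fang's symmetry rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang proved that $\HP^m$ and $\Gr_2(\C^{m+2})$ are the only positive
quaternionic K\"ahler $4m$-manifolds of symmetry rank at least $\frac m2+3$.
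We give a short proof, based on the weights of a circle action on the twistor
space. It shows that rank at least $\frac m2+1$ already forces the manifold to
be symmetric.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold $M$ of dimension $4m\ge 8$ is \emph{quaternionic
K\"ahler} if its holonomy lies in $Sp(m)Sp(1)$. In dimension $4$ one asks
instead for a self-dual Einstein metric. We call $M$ \emph{positive} if it is
compact and connected with positive scalar curvature, and we do not distinguish
metrics that differ by a constant factor. The symmetric examples were
classified by Wolf \cite{Wo}, and the LeBrun--Salamon conjecture says that
there are no others. This was proved for $m=1$ in \cite{Hi}, for $m=2$ in
\cite{PS}, and for $m=3,4$ in \cite{BW}. The preprint \cite{DGLS} treats
$m\le 14$. Proofs in all dimensions appear in the recent preprints \cite{Op}
and \cite{HLW}; see also the account in \cite{Fu}.

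One line of work on the conjecture assumes that the \emph{symmetry rank}
$\rank(M)$, the rank of the compact group $\Isom(M)$, is large. Bielawski
\cite{Bi} settled the case of rank $m+1$. Fang \cite{Fa1,Fa2} showed that the
rank never exceeds $m+1$, and that only $\HP^m$ and $\Gr_2(\C^{m+2})$ can have
rank at least $\frac m2+3$. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski
\cite{ORSW}, building on \cite{BW}, proved that $M$ is symmetric once the rank
is at least $\max(2,\frac{m-3}2)$.

The purpose of this paper is to give a short proof of Fang's theorem
\cite[Theorem 1.1]{Fa2}. We obtain it in the following stronger form. The
statement is also a consequence of \cite{ORSW}; our contribution is the proof.

\begin{thm}\label{main}
Every positive quaternionic K\"ahler $4m$-manifold $M$ satisfies
$\rank(M)\le m+1$. If $\rank(M)\ge\frac m2+1$, then $M$ is a symmetric space.
If $\rank(M)>\frac m2+2$, then $M$ is isometric to $\HP^m$ or
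$\Gr_2(\C^{m+2})$.
\end{thm}

An isometric circle action on $M$ lifts to a holomorphic action on the twistor
space $Z$. The main step is to recognize a symmetric space from a single fixed
point of this lift.

\begin{thm}\label{source}
Let $S^1$ act isometrically on a positive quaternionic K\"ahler manifold $M$.
If the lifted action has a fixed point $z\in Z$ such that all weights on
$T_zZ$ are positive, then $M$ is a symmetric space.
\end{thm}

Here is the idea. By \cite{LS} we may suppose that the contact line bundle $L$
generates $\Pic Z$. The points flowing to $z$ form an affine space, and the
divisor at infinity is the zero set of a section $s$ of $L$. Sections of $L$
are complexified Killing fields, and $s$ is a root vector. Its coroot acts on
$T_zZ$ with weights $(1,\dots,1,2)$, which gives the geodesic symmetry at the
point $x\in M$ below $z$. The $2m$ affine coordinates of weight one have at
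most simple poles at infinity, so they too give sections of $L$. The resulting
Killing fields span $T_xM$. Theorem \ref{main} then follows from a pigeonhole
argument on weights.

Besides the twistor construction, we use the rigidity theorem of \cite{LS},
Wolf's list, and the Bia{\l}ynicki-Birula decomposition. The proof in
\cite{Fa2} also rests on \cite{LS}. It further needs the connectedness theorem
of \cite{Fa1}, the equivariant Morse theory of \cite{Ba}, a local description
of singular hyperk\"ahler quotients, and an induction on the dimension. The
proof in \cite{ORSW} needs classification theorems for $\C^*$-actions of
bandwidth two and three, and localization in equivariant $K$-theory. The proofs
of the full conjecture work on compactified moduli spaces of rational curves.
None of these further tools is used here.

The closest earlier work is \cite{BW} and \cite{ORSW}. From \cite{BW} we take
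the use of the Bia{\l}ynicki-Birula decomposition of $Z$, the pairing
\eqref{pair} of weights, and the link between extremal weights and roots. Lemmas
\ref{one} and \ref{pole}(i) are essentially in \cite[\S3]{BW}. From
\cite{ORSW} we take the plan of first producing isolated extremal fixed points
by a dimension count and then recognizing $Z$. Theorem \ref{source} is a
variant of \cite[Theorem 5.1]{ORSW}, which assumes that the rank is at least
two and that all extremal fixed components of a maximal torus are points. The
weights $(1,\dots,1,2)$ are those of Wolf's construction; compare also
\cite{FH}. What we believe to be new is the direct proof of Theorem
\ref{source}, by the $\mathfrak{sl}_2$ argument of Section 4 and the pole
estimate of Lemma \ref{pole}(ii).

The last bound in Theorem \ref{main} is sharp for every $m\ge3$, because
$\widetilde{\Gr}_4(\R^{m+4})$ has symmetry rank $\lfloor\frac m2\rfloor+2$. For
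odd $m$ it is the bound conjectured in \cite{Fa2}; see also \cite{Ki}.

\section{Preliminaries}

If $m=1$, then $M$ is $\HP^1=S^4$ or $\Gr_2(\C^3)=\C P^2$ by \cite{Hi}. Both
are symmetric and have symmetry rank $2$, so from now on $m\ge2$.

Let $M$ be a positive quaternionic K\"ahler $4m$-manifold, $K$ the identity
component of $\Isom(M)$, and $\g$ the complexified Lie algebra of $K$. The
twistor space $\pi\colon Z\to M$ is the $2$-sphere bundle of complex structures
belonging to the quaternionic structure. We write $TZ$ for its holomorphic
tangent bundle and $F\subset TZ$ for the horizontal distribution of the
Levi-Civita connection. Put $L=TZ/F$, and let $\theta\colon TZ\to L$ be the
projection.

\begin{thm}[\cite{Sa}; see also \cite{NT,Le}]\label{twistor}
{\rm (i)} $Z$ is a connected projective manifold of complex dimension $2m+1$,
the subbundle $F$ is holomorphic, and $L$ is an ample line bundle. The pairing
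$d\theta\colon\Lambda^2F\to L$ is everywhere nondegenerate.

{\rm (ii)} The action of $K$ lifts to a holomorphic action on $Z$ preserving
$F$. If $X_v$ denotes the holomorphic vector field induced by $v\in\g$, then
$v\mapsto\theta(X_v)$ is a $K$-equivariant isomorphism $\g\to H^0(Z,L)$.
\end{thm}

\begin{thm}[\cite{LS,Sa}]\label{rigid}
If $M$ is isometric to neither $\HP^m$ nor $\Gr_2(\C^{m+2})$, then
$\Pic Z=\Z\cdot L$.
\end{thm}

This is the twistor form of strong rigidity. Indeed, $b_2(M)=0$ by \cite{LS},
so the Fano manifold $Z$ has Picard group $\Z$. The bundle $L$ has degree $2$
on the fibres of $\pi$, and by \cite{Sa} it has a square root only for $\HP^m$.

\begin{thm}[\cite{Wo}; see also {\cite[Chapter 14]{Be}}]\label{wolf}
The symmetric positive quaternionic K\"ahler manifolds are $\HP^m$,
$\Gr_2(\C^{m+2})$, $\widetilde{\Gr}_4(\R^{m+4})$, and five spaces with isometry
groups of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, for which
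$m=2,7,10,16,28$ respectively. In particular, outside the first two families,
$\rank(M)\le\frac m2+2$.
\end{thm}

Since $K$ acts on the ample bundle $L$, the circle action given by a
homomorphism $S^1\to K$ extends to an algebraic action of $\C^*$ on $Z$. For a
connected component $Y$ of its fixed point set, the \emph{cell} of $Y$ is
$$Y^+=\{p\in Z:\ \lim_{t\to0}tp\in Y\}.$$
The \emph{weights at} a fixed point $y$ are those of $T_yZ$, always counted
with multiplicity.

\begin{thm}[\cite{BB}]\label{cells}
The cells partition $Z$ into finitely many smooth, irreducible, locally closed
subvarieties. The codimension of $Y^+$ is the number of negative weights at a
point of $Y$. If all weights at a fixed point $z$ are positive, then $\{z\}^+$
is equivariantly isomorphic, as a variety, to $T_zZ$.
\end{thm}

Thus exactly one cell is open. Its fixed component, the only one without
negative weights, is called the \emph{source}. The hypothesis of Theorem
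\ref{source} says that the source is a point.

Finally, let $T\subset K$ be a maximal torus with Lie algebra $\mathfrak t$. We
write weights $\gamma$ of $T$ and homomorphisms $\xi\colon S^1\to T$
additively, and denote their pairing by $\gamma(\xi)\in\Z$. Suppose that $T$
fixes $z\in Z$ and acts on $L_z$ with weight $\lambda$. The nondegenerate skew
pairing $d\theta$ is equivariant, so the weights of $F_z$ can be listed as
$\alpha_1,\beta_1,\dots,\alpha_m,\beta_m$ with
\begin{equation}\label{pair}
\alpha_i+\beta_i=\lambda\qquad(i=1,\dots,m).
\end{equation}
Together with $\lambda$, these are the weights of $T$ at $z$.

\section{Cells of codimension one}

In this section we assume that $\Pic Z=\Z\cdot L$, so that every nonzero
effective divisor is ample. We fix a $\C^*$-action on $Z$ as above.

\begin{lem}\label{one}
If exactly one weight is negative at some fixed point, then the source is a
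point.
\end{lem}

\begin{proof}
The cell through that fixed point has codimension one. Its closure is a divisor
which misses the open cell, and hence the source. But an ample divisor meets
every closed subvariety of positive dimension.
\end{proof}

\begin{lem}\label{pole}
Suppose that the source is a point, and let $U\cong\C^{2m+1}$ be its cell.

{\rm (i)} There is a section $s\in H^0(Z,L)$ without zeros on $U$, and it is
unique up to a scalar.

{\rm (ii)} If $\phi$ is a regular function on $U$ with $\phi(tp)=t\phi(p)$ for
all $t\in\C^*$ and $p\in U$, then $\phi s$ extends to a holomorphic section of
$L$ on $Z$.
\end{lem}

\begin{proof}
(i) On $U$ every divisor is principal and every invertible regular function is
constant. Hence the prime divisors contained in $Z\setminus U$ form a basis of
$\Pic Z$. So there is exactly one of them, say $D$. As $D$ is effective,
$\mathcal O(D)\cong L$. Take for $s$ a section with divisor $D$. The ratio of
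two sections without zeros on $U$ is constant, which gives uniqueness.

(ii) The rational function $\phi$ can have a pole only along $D$. Suppose that
it has one, of order $q\ge 1$. We must show that $q=1$.

Since $Z\setminus U$ is a finite union of cells, $D$ is the closure of a cell
$Y^+$ of codimension one. Near a point $y\in Y$ choose holomorphic coordinates,
centred at $y$, in which the circle $S^1\subset\C^*$ acts linearly:
$$t\cdot(u,w_1,\dots,w_{2m})=(t^{-a}u,\,t^{b_1}w_1,\dots,t^{b_{2m}}w_{2m}),
\qquad a\ge1,\quad b_j\ge0.$$
The points with $u=0$ flow into $Y$ as $t\to0$, so they lie in $Y^+$. As $Y^+$
is smooth and open in $D$, we have $D=\{u=0\}$ near $y$. Therefore
$\psi=u^q\phi$ is holomorphic near $y$ and not divisible by $u$. Its Taylor
series thus contains a monomial $\prod w_j^{k_j}$. Since
$\psi(tp)=t^{1-qa}\psi(p)$ for $t\in S^1$, we get
$$1-qa=\sum k_jb_j\ge0.$$
Hence $q=1$.
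\end{proof}

\section{Proof of Theorem \ref{source}}

\begin{proof}[Proof of Theorem \ref{source}]
By Theorem \ref{rigid} we may assume that $\Pic Z=\Z\cdot L$. Write the circle
action as $\xi\colon S^1\to T$, with $T\subset K$ a maximal torus. Its source
is the point $z$. Since $T$ commutes with $\xi$, it fixes $z$ and preserves the
open cell. We use the notation of \eqref{pair} at $z$.

Put $x=\pi(z)$ and $V=T_xM\otimes\C$. The map $d\pi$ identifies $V$ with
$F_z\oplus\overline{F_z}$, so the weights of $V$ are $\pm\alpha_i,\pm\beta_i$.
The integers $\alpha_i(\xi)$ and $\beta_i(\xi)$ are positive and their sum is
$\lambda(\xi)$. Hence
\begin{equation}\label{small}
|\gamma(\xi)|<\lambda(\xi)\quad\text{for every weight $\gamma$ of $V$.}
\end{equation}
Let $\ev\colon\g\to V$ be evaluation of complexified Killing fields at $x$. It
is $T$-equivariant, and its kernel is the complexified isotropy algebra of $x$.

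\smallskip
\emph{Step 1: the geodesic symmetry at $x$ is an isometry.}
The section $s$ of Lemma \ref{pole}(i) is an eigenvector of $T$, by uniqueness.
Its weight is $\lambda$, because $s(z)\ne0$. As $\lambda\neq0$, Theorem
\ref{twistor}(ii) shows that $\lambda$ is a root of $\g$. Let
$h\colon S^1\to T$ be its coroot, so that $\lambda(h)=2$.

By \eqref{small}, $\pm\lambda$ are not weights of $V$, so $\ev$ kills the root
spaces $\g_{\pm\lambda}$. The copy of $\mathfrak{sl}_2(\C)$ which they generate
therefore acts on $V$ through the isotropy representation. A root vector
$e\in\g_\lambda$ raises weights by $\lambda$, so \eqref{small} also gives
$e^2=0$ on $V$. Thus the irreducible summands of $V$ have dimension at most two,
and the weights of $h$ on $V$ lie in $\{-1,0,1\}$. But
$\alpha_i(h)+\beta_i(h)=2$ by \eqref{pair}. It follows that
\begin{equation}\label{ones}
\alpha_i(h)=\beta_i(h)=1\qquad(i=1,\dots,m).
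\end{equation}
In particular, the isometry $h(-1)$ fixes $x$ and acts as $-1$ on $T_xM$.

\smallskip
\emph{Step 2: $M$ is homogeneous.}
By \eqref{ones} the weights of $h$ at $z$ are $(1,\dots,1,2)$, and $F_z$ is the
subspace of weight one. So $z$ is also the source of $h$. From now on $U$ and
$s$ refer to the action of $h$. By Theorem \ref{cells} there are coordinate
functions $\phi_1,\dots,\phi_{2m}$ on $U$ with $\phi_j(tp)=t\phi_j(p)$, whose
differentials at $z$ restrict to a basis of $F_z^*$. By Lemma \ref{pole}(ii)
and Theorem \ref{twistor}(ii), there are $v_j\in\g$ whose vector fields
$X_j=X_{v_j}$ satisfy $\theta(X_j)=\phi_js$. Each $v_j$ is an eigenvector of
$h$, since $\phi_js$ is one.

On $U$ consider the $1$-form $\theta_0=\theta/s$. We have
$\theta_0(X_j)=\phi_j$ and $\phi_j(z)=0$, so $X_j(z)\in F_z$. Since $X_j$
preserves $F$, the Lie derivative
$$\mathcal L_{X_j}\theta_0=d\phi_j+d\theta_0(X_j,\cdot)$$
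vanishes on $F$. The $d\phi_j$ are linearly independent on $F_z$, so
$X_1(z),\dots,X_{2m}(z)$ form a basis of $F_z$.

The $F_z$-component of $\ev(v_j)\in F_z\oplus\overline{F_z}$ is $X_j(z)\ne0$.
As $v_j$ is an eigenvector of $h$, and $h$ has different weights on $F_z$ and
$\overline{F_z}$, the other component is zero. Hence the image of $\ev$
contains $F_z$. This image is stable under complex conjugation, so it is all of
$V$. The compact orbit $Kx$ is therefore open, and equals $M$.

By Steps 1 and 2, the geodesic symmetry at every point of $M$ is an isometry.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\subset K$ be a maximal torus, of dimension $r=\rank(M)$. Choose a
generic $\xi\colon S^1\to T$, so that $\xi$ and $T$ have the same fixed points
in $Z$. Let $z$ be a point of the source of $\xi$. The compact group $T$ acts
effectively on the connected manifold $Z$, so its weights at $z$ span
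$\mathfrak t^*$. By \eqref{pair} they lie in the span of
$\lambda,\alpha_1,\dots,\alpha_m$. Hence $r\le m+1$.

Now let $r\ge\frac m2+1$. To prove that $M$ is symmetric we may assume, by
Theorem \ref{rigid}, that $\Pic Z=\Z\cdot L$. By Theorem \ref{source} it is
enough to find a circle action whose source is a point. So suppose that the
source of $\xi$ has positive dimension. Then at least one weight of $T$ at $z$
is zero.

By the choice of $\xi$ and $z$, every nonzero weight at $z$ is positive on
$\xi$. In particular $\lambda\ne0$, since otherwise \eqref{pair} would force
all the weights to vanish. The weights generate a rational polyhedral cone $C$
which contains no line and spans $\mathfrak t^*$. Each edge (extremal ray) of
$C$ contains a nonzero weight, and the edges span $\mathfrak t^*$. Choose $r-1$
edges which together with $\lambda$ span $\mathfrak t^*$, and let $H$ be the
hyperplane spanned by these edges.

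Since $\lambda\notin H$, at most one member of each pair $\alpha_i,\beta_i$
lies in $H$. So $H$ contains at most $m$ weights, of which at most $m-1$ are
nonzero. As $m-1<2(r-1)$, one of the chosen edges contains exactly one nonzero
weight $\gamma$, counted with multiplicity.

Choose $\eta\colon S^1\to T$ which vanishes on this edge and is positive on the
rest of $C$. For a large integer $N$, the homomorphism $N\eta-\xi$ is negative
on $\gamma$ and positive on all other nonzero weights at $z$. By Lemma
\ref{one} its source is a point. Hence $M$ is symmetric.

If moreover $r>\frac m2+2$, then Theorem \ref{wolf} leaves only $\HP^m$ and
$\Gr_2(\C^{m+2})$.
\end{proof}

\begin{remark}
The other theorem of \cite{Fa2} says that $M$ is $\HP^m$ or $\Gr_2(\C^{m+2})$
if $m\ge3$ and some isometric circle action has a fixed component of
codimension $4$. We did not need it, but it also follows by looking at cells of
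codimension one.

Take a fixed point $z\in Z$ over that component. Exactly $2m-2>m$ weights of
the circle on $F_z$ vanish, so both members of some pair in \eqref{pair}
vanish. Hence the circle acts trivially on $L_z$, and the nonzero weights at
$z$ are $a$ and $-a$. Let $u,u'$ be the corresponding linearizing coordinates.
The generator $v$ of the action gives a nonzero invariant section
$\theta(X_v)$ of $L$. In an invariant local frame this is an invariant function
vanishing on $\{u=u'=0\}$, so it is divisible by $uu'$. It therefore vanishes
on two distinct prime divisors, the closures of the cells through $z$ for the
action and for its inverse. This is impossible if $\Pic Z=\Z\cdot L$, and
Theorem \ref{rigid} applies.
\end{remark}

\end{document}
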